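\documentclass[a4paper,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Fabry-P\'erot resonances and the entanglement entropy at an impurity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entanglement entropy of a block of free fermions between two general scatterers, up to terms that vanish for large blocks. Each end contributes a logarithm and a local constant. The rest is a universal function of the two reflection probabilities and the round-trip phase, which we give in terms of an explicit integral operator. For a side-coupled impurity this proves the formula of Eisler and Garmon for the effective central charge and shows that the subleading term converges. It also identifies the non-decaying oscillations they observed near an open boundary, and proves the universality conjectured by Schl\"omer et al.\ in the semi-infinite chain. For every partial transmission, the oscillating term has a strict maximum when the block is resonant. We evaluate it for weak reflection and for weak transmission. For the particle number fluctuation we obtain all of its Fourier coefficients.
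\end{abstract}

\maketitle

\section{Introduction}

Critical quantum chains violate the area law for the entanglement entropy by a logarithm \cite{ECP10,CC04}. For a block of $L$ sites in a clean hopping chain one has
\eq{S=\tfrac13\ln L+k_0+o(1).}
The constant is known exactly, both in the bulk \cite{JK04} and for the corresponding problem with an open end \cite{FC11}.

A defect at the edge of the block changes the prefactor. This was first seen numerically \cite{P05}. The effective central charge was then calculated for conformal interfaces \cite{SS08}, for simple lattice defects \cite{EP10,PE12} and for scale-invariant junctions \cite{CMV12,CMC22}.

Eisler and Garmon \cite{EG10} considered the Fano-Anderson model, where an extra site is attached to the side of the chain. From numerical data they conjectured that a block next to this impurity has $S\approx(c_{\rm eff}/3)\ln L+k$, with
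\eq{c_{\rm eff}=\frac12+\frac{6}{\pi^2}\int_0^\infty u\left(\sqrt{1+s^2/\sinh^2u}-1\right)\dd u
\label{ceff}}
and $s^2$ the transmission probability at the Fermi level. For a block between an open end and the impurity they found a further term, which oscillates with $L$ and does not decay. Its description was left open.

Schl\"omer, Tan, Haas and Saleur \cite{STHS22} found the same effect for a modified bond at half filling and conjectured that the even-odd difference is universal. They gave numerical and perturbative support, but did not obtain the function, either for the entropy or for the charge fluctuations. Exact parity terms are known for the zero-mode entropy of a conformal defect in the middle of a finite chain \cite{CE23}. In the continuum, entropies near one or two defects have recently been written as Fredholm determinants, in which the round-trip phase also appears \cite{AFF26}. There the end points of the region must stay away from the defects.

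Here we solve the lattice problem through order one, at arbitrary filling and with a general scatterer at each end of the block. The result is Eq.~(\ref{main}). Its logarithmic term is the expected one. The new content is the complete order-one term, together with the properties (\ref{var})--(\ref{bw}) of its oscillating part.

Section II introduces the model and a trace formula on which the proofs rest. Section III contains the general result and its application to the infinite chain. The oscillations near an open boundary are analyzed in Sec.~IV, and we conclude in Sec.~V. Two Appendices contain the proof of Eq.~(\ref{main}) and the evaluation of the limiting cases.

\section{Model and methods}

The block consists of the sites $1,\dots,L$, and we write $N=L+1$. Its single-particle Hamiltonian $H_A$ has hopping $-1/2$ and site energy $\cos q_F$, with $0<q_F<\pi$. The Fermi level is zero and the Fermi velocity is $v_F=\sin q_F$. Each end is coupled to an environment with a bounded Hamiltonian $H_j$, through a vector $\eta_j$:
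\eq{H=H_1\oplus H_A\oplus H_2-\tfrac12\big(|1\rangle\langle\eta_1|+|L\rangle\langle\eta_2|+\text{h.c.}\big).}
The environments do not depend on $L$. Our only assumption is that, in an interval around $E=0$, the spectral measure of $H_j$ in the vector $\eta_j$ has a Lipschitz density $n_j(E)$. The density may vanish.

For nonreal $z$ define $\lambda(z)$ by $z=\cos q_F-(\lambda+\lambda^{-1})/2$ and $|\lambda|<1$, so that $\lambda(i0)=\ee^{iq_F}$. The reflection amplitudes are
\eq{r_j(z)=-\frac{1-\gamma_j/\lambda}{1-\gamma_j\lambda},\qquad
\gamma_j(z)=\tfrac12\langle\eta_j|(H_j-z)^{-1}|\eta_j\rangle .}
For $z=i\omega$ with $\omega\ge0$ one has $\im\gamma_j\ge0>\im\lambda^{-1}$, so the denominator does not vanish. At the Fermi level, $z=i0$, we put
\eq{\rho_j=|r_j|,\qquad s_j^2=1-\rho_j^2=\frac{2\pi v_Fn_j(0)}{|1-\gamma_j\lambda|^2},\qquad
w=r_1r_2\,\ee^{2iq_FN}=\rho_1\rho_2\,\ee^{i\phi}.
\label{w}}
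Thus $w$ is the amplitude for one round trip in the block. We take $|\phi|\le\pi$. The following examples satisfy our assumption.
\begin{itemize}
\item An open end has $\gamma=0$ and $r=-1$. A clean lead has $\gamma=\lambda$ and $r=0$.
\item A lead attached by a bond of relative strength $t_0$ has $\gamma=t_0^2\lambda$.
\item In the Fano-Anderson model, a level $\epsilon_d$ is coupled with strength $g\ne0$ to the first site of a lead. Then $\gamma^{-1}=\lambda^{-1}+2g^2/(z-\epsilon_d)$, and at the Fermi level
\eq{r=-\frac{g^2}{g^2+iv_F\epsilon_d}=i\ee^{i\delta_F}\sin\delta_F,\qquad
\tan\delta_F=\frac{g^2}{v_F\epsilon_d},\qquad s=|\cos\delta_F| .
\label{fano}}
\end{itemize}
Any other finite cluster attached to a clean lead is also allowed, unless $\gamma$ has a pole at zero.

Let $P$ project on the occupied levels and $P_A$ on the block. The entropy is $S=\sum_lh(\zeta_l)$, where $\zeta_l$ are the eigenvalues of $P_APP_A$ and $h(\zeta)=-\zeta\ln\zeta-(1-\zeta)\ln(1-\zeta)$ \cite{PE09}. We work instead with the correlations across the cuts, $B=P_AP(1-P_A)$. The singular values of $B$ obey $\sigma_l^2=\zeta_l(1-\zeta_l)$, so that
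\eq{S=\Phi(B),\qquad \Phi(X)=\sum_lf\big(\sigma_l(X)\big),\qquad
f(\sigma)=\int_0^\infty\frac{\ln(1+\mu\sigma^2)}{\mu}\,\dd u,\quad \mu=4\sinh^2\frac u2 .
\label{f}}
This representation of $h$ is familiar from counting statistics \cite{KL09,CH09}. It follows by a partial integration from $1+\mu\sigma^2=(1-\zeta+\zeta\ee^u)(1-\zeta+\zeta\ee^{-u})$.

Unlike $h$, the function $f$ is continuously differentiable. We call $f$ \emph{admissible} if $f\in C^1[0,\infty)$ and $f(0)=f'(0)=0$. Besides the entropy, this covers the particle number fluctuation, $f=\sigma^2$. It also covers the R\'enyi entropies of index larger than $1/2$, with any $C^1$ continuation beyond $\sigma=1/2$.

For a bounded operator with polar decomposition $X=W|X|$, put $Df(X)=Wf'(|X|)$. For $U$ of trace class, define
\eq{\Delta(X;U)=\int_0^1\re\tr\big[U^\dagger Df(X+\tau U)\big]\,\dd\tau .}
Clearly $|\Delta(X;U)|\le\|U\|_1\sup|f'|$, where $\|\cdot\|_1$ is the trace norm and the supremum is over $[0,\|X\|+\|U\|]$. We use two further properties.
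\begin{itemize}
\item[(a)] If $X$ is of trace class, then $\Phi(X+U)-\Phi(X)=\Delta(X;U)$.
\item[(b)] Let $X_n\to X$ and $X_n^\dagger\to X^\dagger$ strongly, and let $U_n\to U$ in trace norm. Then $\Delta(X_n;U_n)\to\Delta(X;U)$. The limit is the same if one appends columns, replacing $X_n$ by $(X_n,Y_n)$ and $U_n$ by $(U_n,0)$, provided that $Y_n^\dagger\to0$ strongly.
\end{itemize}
To prove them, first let $f$ be an even polynomial, so that $Df(X)=p(XX^\dagger)X$ with a polynomial $p$. Then (a) follows by differentiating the trace. Property (b) holds because products of strongly convergent sequences converge strongly, which suffices under a trace with $U^\dagger$. For general $f$ one approximates $f'$ uniformly by odd polynomials. Approximating $X$ by operators of finite rank, one also gets the additivity $\Delta(X;U+U')=\Delta(X;U)+\Delta(X+U;U')$.

\section{Infinite geometry}

We keep both environments arbitrary in this section and specialize at the end.

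\subsection{Correlation functions}

Eliminating the environments, the resolvent inside the block is
$G=(z-H_A+\frac12\gamma_1|1\rangle\langle1|+\frac12\gamma_2|L\rangle\langle L|)^{-1}$.
The function $\psi_n=\lambda^n+r_2\lambda^{2N-n}$ solves the bulk equation and the condition $\psi_N=\gamma_2\psi_L$ at the right end. At the left end it gives $\gamma_1\psi_1-\psi_0=-(1-\gamma_1\lambda)(1-r_1r_2\lambda^{2N})$. Hence $G|1\rangle=2\psi/(\gamma_1\psi_1-\psi_0)$.

For $w\ne1$ the matrix $G(i\omega)$ stays bounded as $\omega\to0$, so zero modes of $H$ have no weight in the block. We may therefore use $P=\frac12+\int\frac{\dd\omega}{2\pi}(i\omega-H)^{-1}$. The part of the resolvent between the block and environment 1 is $-\frac12G|1\rangle\langle\eta_1|(z-H_1)^{-1}$. This yields $B=(B_1,B_2)$ with
\eq{B_1=\int_{-\infty}^\infty\frac{\dd\omega}{2\pi}\,
\frac{|\lambda^n+r_2\lambda^{2N-n}\rangle}{1-r_1r_2\lambda^{2N}}\;
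\frac{\langle\eta_1|(i\omega-H_1)^{-1}}{1-\gamma_1\lambda},
\label{B}}
where all functions are taken at $z=i\omega$. The part $B_2$ follows from $1\leftrightarrow2$ and $n\to N-n$.

For $\omega=\pm v_F\nu/N$ and $n=Nx$ one has $\lambda^n\approx\ee^{\pm iq_Fn-\nu x}$. The first factor in (\ref{B}) then splits into right and left movers. The second becomes an exponential $s_1\ee^{-\nu y}$ on a half-line, with one half-line for each sign of $\omega$. This motivates the following definitions. Let
\eq{\Lambda_w(t)=\int_0^\infty\frac{\dd\nu}{2\pi}\frac{\ee^{-\nu t}}{1-w\ee^{-2\nu}}=\frac1{2\pi}\sum_{n\ge0}\frac{w^n}{t+2n},}
and let $\cB=(\cB_{1+},\cB_{1-},\cB_{2+},\cB_{2-})$ map $L^2(0,\infty)^4$ to $L^2(0,1)^2$, with kernels
\eq{\cB_{1+}(x,y)=s_1\begin{pmatrix}\Lambda_w(x+y)\\ \rho_2\ee^{i\phi}\Lambda_w(2-x+y)\end{pmatrix},\qquad
\cB_{2+}(x,y)=s_2\begin{pmatrix}\rho_1\Lambda_w(1+x+y)\\ \Lambda_w(1-x+y)\end{pmatrix}.
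\label{cB}}
The kernel $\cB_{j-}$ is the complex conjugate of $\cB_{j+}$ with its two components exchanged. If $s_1=s_2=0$ we set $\cB=0$. We write $\cB^\epsilon$ for the restriction to $\epsilon<x<1-\epsilon$ and $y>\epsilon$, which is of trace class.

\subsection{Entanglement entropy}

We can now state the main result. Let $f$ be admissible, and put
\eq{\kappa(s)=\frac1\pi\int_{-\infty}^\infty f(s\sigma_p)\,\dd p,\qquad \sigma_p=\frac1{2\cosh\pi p}.}
Then the limit
\eq{F(\rho_1,\rho_2,\phi)=\lim_{\epsilon\to0}\Big\{\Phi(\cB^\epsilon)+[\kappa(s_1)+\kappa(s_2)]\ln\epsilon\Big\}
\label{F}}
exists and is continuous in $\phi$. Moreover, as $L\to\infty$,
\eq{\boxed{\;\Phi(B)=[\kappa(s_1)+\kappa(s_2)]\ln L+k_1+k_2+F(\rho_1,\rho_2,\phi)+o(1),\;}
\label{main}}
where $\phi$ depends on $L$ through (\ref{w}). The constant $k_j$ is given by (\ref{kj}). It depends only on $f$, $q_F$ and environment $j$, and it vanishes for an open end.

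There is one restriction. If both ends reflect perfectly, $L$ must run through values for which $|1-w|$ is bounded away from zero. The proof is in Appendix A.

For the entropy, $\kappa$ can be evaluated with the standard integral $\int\ln(1+\sinh^2b/\cosh^2\pi p)\,\dd p=2b^2/\pi$. Inserting (\ref{f}), setting $\sinh b=s\sinh(u/2)$ and integrating by parts gives
\eq{\kappa(s)=\frac2{\pi^2}\int_0^\infty\frac{b^2\,\dd u}{4\sinh^2(u/2)}
=\frac2{\pi^2}\int_0^\infty b\left(\sqrt{1+s^2/\sinh^2b}-1\right)\dd b .}
In particular $\kappa(1)=1/6$, and $3[\kappa(s)+\kappa(1)]$ is the expression (\ref{ceff}).

Now take the Fano impurity on one side and a clean lead on the other. Then $w=0$, and $\phi$ can be removed from (\ref{cB}) by constant phase factors. Thus
\eq{S=\frac{c_{\rm eff}}3\ln L+k+o(1),\qquad k=k_{\rm imp}+k_{\rm lead}+F(\rho,0),
\label{inf}}
with $\rho=|\sin\delta_F|$. This holds for all $g$, $\epsilon_d$ and $q_F$, including the Fano resonance $\epsilon_d=0$. It proves the conjecture of Ref.~\cite{EG10} and shows that the subleading term has a limit.

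For the particle number fluctuation one finds $\kappa(s)=s^2/2\pi^2$. The prefactor is then $(1+\cos^2\delta_F)/2\pi^2$, as obtained in Ref.~\cite{EG10} from the asymptotic correlations.

\section{Semi-infinite geometry}

We now take an open end on the left and drop the index 2. Then $w=-r\,\ee^{2iq_FN}=\rho\,\ee^{i\phi}$, and we assume $0<\rho<1$.

\subsection{Correlation functions}

Since $\rho_1=1$, the two components in (\ref{cB}) can be joined into one function of $t\in(0,1)$. We use $2t=1+x$ for the upper component and $2t=1-x$ for the lower one. We also rescale $y$ by two and place the two half-lines on $y>0$ and $y<0$. Then $\cB$ becomes $s\cA_w$, where
\eq{\cA_w(t,y)=\frac1{2\pi}\sum_{n\ge0}\frac{w^n}{t+y+n},\qquad
\cA_w(t,-y)=\frac1{2\pi}\sum_{n\ge0}\frac{\bar w^n}{1-t+y+n}\qquad(y>0).
\label{A}}
Equivalently,
\eq{\cA_w(t,y)=\int_{-\infty}^\infty\frac{\dd\nu}{2\pi}\,M_w(\nu)\,u_\nu(t)\,v_\nu(y),\qquad
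v_\nu(y)=\ee^{-\nu y}\,\theta(\nu y),
\label{Anu}}
with the step function $\theta$. For $\nu>0$ we have put
\eq{u_\nu=\ee^{-\nu t},\qquad u_{-\nu}=\ee^{-\nu(1-t)},\qquad
M_w(\nu)=\overline{M_w(-\nu)}=\frac1{1-w\ee^{-\nu}}.}

By (\ref{Anu}), the difference $\cA_w-\cA_0$ is of trace class, and it is a smooth function of $w$ in trace norm. We define
\eq{\Omega(w)=\Delta(s\cA_0;\,s\cA_w-s\cA_0),\qquad s=\sqrt{1-|w|^2}.}
Properties (a) and (b) show that $F(1,\rho,\phi)-\Omega(w)$ depends only on $s$. Hence (\ref{main}) becomes
\eq{\Phi(B)=\kappa(s)\ln L+\tilde k+\Omega\big(-r\,\ee^{2iq_FN}\big)+o(1).
\label{semi}}
Complex conjugation gives $\Omega(\bar w)=\Omega(w)$.

For $f=\ln(1+\mu\sigma^2)$, the function $\Omega$ is the logarithm of a Fredholm determinant, which we call $\Omega_\mu$. For the entropy one therefore has
\eq{\Omega(w)=\int_0^\infty\frac{\Omega_\mu(w)}{\mu}\,\dd u,\qquad
\Omega_\mu(w)=\ln\det\Big[(1+\mu s^2\cA_w\cA_w^\dagger)(1+\mu s^2\cA_0\cA_0^\dagger)^{-1}\Big].
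\label{det}}
The $u$ integral may be taken outside because the derivative of $\ln(1+\mu\sigma^2)$ is at most $\min(2\mu\sigma,\sqrt\mu)$.

The same constant $k_{\rm imp}$ enters (\ref{inf}) and (\ref{semi}), and $k_0=2k_{\rm lead}+F(0,0)$. Therefore $k-\tilde k-k_0/2$ is also universal and depends only on $s$.

\subsection{Particle number fluctuation}

For $f=\sigma^2$ one has $\Omega=s^2\tr(\cA_w\cA_w^\dagger-\cA_0\cA_0^\dagger)$. Inserting (\ref{A}) leads to the integrals
\eq{\int_0^1\dd t\int_0^\infty\frac{\dd y}{(t+y+j)(t+y+l)}=\frac{b_j-b_l}{j-l},\qquad
b_j=(j+1)\ln(j+1)-j\ln j,}
with the value $\ln(1+1/j)$ for $j=l\ge1$. The result is
\eq{\Omega_{\rm var}(w)=\frac{s^2}{2\pi^2}\sum_{j\ge1}\rho^{2j}\ln\Big(1+\frac1j\Big)
+\frac{s^2}{\pi^2}\sum_{n\ge1}\frac{\rho^n\cos n\phi}{n}\sum_{j\ge0}\rho^{2j}\,(b_{j+n}-b_j).
\label{var}}
Since $b_j$ increases with $j$, every Fourier coefficient is strictly positive.

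\subsection{Entanglement entropy}

For the entropy, $\Omega$ has the following three properties:
\begin{align}
\Omega(\rho\,\ee^{i\phi})&<\Omega(\rho) &&\text{for all }0<\rho<1\text{ and }\phi\ne0,\label{max}\\
\Omega(w)&=\tfrac13\re w+o(|w|) &&\text{as }w\to0,\label{weak}\\
\Omega(\rho\,\ee^{i\phi})&=h\Big(\frac12+\frac1\pi\arctan\frac{\phi}{\ln(1/\rho)}\Big)+O(s)
&&\text{as }s\to0,\text{ uniformly in }\phi.\label{bw}
\end{align}
The first says that the entropy is largest when the Fermi level lies on a Fabry-P\'erot resonance of the block. The third is the entropy of a single Breit-Wigner level, so the height of the oscillation tends to $\ln2$. Equations (\ref{weak}) and (\ref{bw}) are derived in Appendix B.

To prove (\ref{max}) we use the total positivity of the exponential kernel \cite{Karlin}. Let $\cA^\epsilon_w$ be the operator with the cutoffs inherited from $\cB^\epsilon$. Its Fredholm expansion is
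\eq{\det(1+\mu s^2\cA_w^\epsilon\cA_w^{\epsilon\dagger})=\sum_{n\ge0}(\mu s^2)^n\int\big|\det[\cA_w(t_i,y_j)]_{i,j=1}^n\big|^2\,\dd^nt\,\dd^ny ,}
where the points are ordered and lie in the cutoff region. By (\ref{Anu}) and the Cauchy-Binet formula,
\eq{\det[\cA_w(t_i,y_j)]=\int_{\nu_1<\dots<\nu_n}\det[u_{\nu_l}(t_i)]\,\det[v_{\nu_l}(y_j)]\prod_lM_w(\nu_l)\frac{\dd\nu_l}{2\pi}.
\label{CB}}

A nontrivial sum of $n$ real exponentials has at most $n-1$ zeros. Hence $\det[\ee^{-\nu_lt_i}]$ has a fixed sign for ordered arguments. The first determinant in (\ref{CB}) is a positive multiple of it. The second vanishes unless the numbers of negative $\nu_l$ and of negative $y_j$ agree, and it then factorizes into two exponential determinants.

For fixed points $t_i$ and $y_j$, the product of the two determinants therefore never changes sign. Since $|M_w|\le M_\rho$, the modulus of (\ref{CB}) is largest at $w=\rho$. Letting $\epsilon\to0$ gives $\Omega_\mu(w)\le\Omega_\mu(\rho)$ for all $\mu>0$.

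As $\mu\to0$, the ratio $\Omega_\mu/\mu$ tends to $\Omega_{\rm var}$. By (\ref{var}), the inequality is thus strict for small $\mu$ whenever $\phi\ne0$. Inserting this into (\ref{det}) proves (\ref{max}).

These results explain the observations of Ref.~\cite{EG10}. For a Fano impurity attached to site $n_0=N$ one has
\eq{w=-i\sin\delta_F\;\ee^{i(2q_Fn_0+\delta_F)}.}
If $q_F/\pi$ is rational with denominator $m$, the entropy approaches at most $m$ parallel branches. If it is irrational, the phases are dense. The limit points of $S-\kappa\ln L$ then fill an interval, whose length is positive by (\ref{max}).

At half filling, the entropy for even $n_0$ exceeds that for odd $n_0$ asymptotically by $\Delta S=\Omega(w_0)-\Omega(-w_0)$, where $w_0=-i\ee^{i\delta_F}\sin\delta_F$. This is an even function of $\delta_F$ alone, which accounts for the data collapse in Ref.~\cite{EG10}. Appendix B gives its behavior at both ends:
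\eq{\Delta S=\tfrac23\,\delta_F^2\,[1+o(1)]\quad(\delta_F\to0),\qquad
\Delta S=\frac s{2\pi}\ln\frac1s+O(s)\quad(s\to0).
\label{dS}}

For a modified bond at half filling, $w=(-1)^N(1-t_0^2)/(1+t_0^2)$ is real. For any scatterer with real $w$, the even-odd difference is $\pm[\Omega(\rho)-\Omega(-\rho)]$. This proves the universality conjectured in Ref.~\cite{STHS22} for the semi-infinite chain, along with the antisymmetry under $t_0\to1/t_0$ observed there. By (\ref{max}), the difference is nonzero for every $t_0>0$ other than $1$. Its magnitude rises as $2\rho/3$ for small $\rho$ and tends to $\ln2$ for $\rho\to1$. The corresponding curve for the fluctuations is twice the sum of the odd-$n$ terms of (\ref{var}) at $\phi=0$.

\section{Conclusions}

We have obtained the entropy of a free-fermion block between two scatterers with an error that tends to zero. All microscopic details enter through two local constants and the Fermi-level reflection amplitudes. The only interference between the ends that survives is described by the universal function $F$. With an open end, this function gives the oscillations found in Refs.~\cite{EG10,STHS22}.

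Several questions remain. We have an exact determinant formula for $\Omega$, but no elementary expression, and the constants $k_j$ are given as traces that we have not evaluated. We have not shown that $\Omega$ decreases monotonically in $|\phi|$. For this reason, the positivity of $\Delta S$ for the Fano impurity at half filling is proven only in the two regimes (\ref{dS}). Finally, the environments are fixed as $L\to\infty$. This excludes finite chains with a fixed ratio of lengths, as well as the crossover in which the width of the Fano resonance scales as $1/L$.

\appendix

\section{Proof of the asymptotic formula}

We write $a\otimes b$ for the operator with kernel $a(x)b(y)$, whose trace norm is $\|a\|\,\|b\|$. The symbol $\lesssim$ hides constants independent of $\nu$ and $N$, and $c_0$ denotes such a positive constant. Let $e_\nu^{a,b}$ be the function $\ee^{-\nu x}$ restricted to $(a,b)$, and put $e_\nu=e_\nu^{1,\infty}$. The operator
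\eq{K[a,b]=\int_0^\infty\frac{\dd\nu}{2\pi}\,e_\nu^{a,b}\otimes e_\nu^{a,b}}
has the kernel $1/[2\pi(x+y)]$ on $(a,b)$ and norm at most $1/2$. The idea of separating distant trace-class corrections by strong convergence comes from the theory of Toeplitz and Hankel determinants \cite{Widom,BE}.

\subsection{Existence of $F$}

We may assume $\rho_1\rho_2<1$, since otherwise $\cB=0$. In the variable $t=\ln x$, the operator $K[\epsilon,1/2]$ becomes a truncated convolution $W_T$. Its kernel is $\mathsf k(t)=1/[4\pi\cosh(t/2)]$, with Fourier transform $\sigma_p$, and the interval has length $T=\ln(1/2\epsilon)$. We first show that
\eq{\Phi(sW_T)=\tfrac12\kappa(s)\,T+\text{const}+o(1),
\label{kac}}
which is a version of Kac's formula \cite{Kac}.

The periodized operator $W_T^{\rm per}$, with kernel $\sum_m\mathsf k(t-t'+mT)$, has eigenvalues $\sigma_{2\pi m/T}$. Hence $\Phi(sW^{\rm per}_T)=\frac12\kappa(s)T+o(1)$. Indeed, the remainder in Euler's summation formula is the integrable function $\partial_pf(s\sigma_p)$ integrated against a rapidly oscillating sawtooth.

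For $a\ge0$, the Hankel kernel $\mathsf k(t+t'+a)$ on $t,t'>0$ is equivalent to $1/[2\pi(x+y)]$ on $x>\ee^a$, $0<y<1$. Its trace norm is therefore $\lesssim\int_0^\infty\nu^{-1/2}\exp(-\nu\ee^a)\,\dd\nu\lesssim\ee^{-a/2}$. The terms $m\ne0$ of the periodization are of this type, with $a=(|m|-1)T$.

Now center the coordinate at the point where the two ends of the interval are joined. Then $W_T^{\rm per}$ tends strongly to the convolution on the whole line. By the bound just given, $W_T^{\rm per}-W_T$ tends in trace norm to the part of that convolution with $tt'<0$. Properties (a) and (b) give (\ref{kac}).

Next, define $\cK$ by keeping only the singular terms of $\cB$. In $\cB_{1\pm}$ we keep $s_1/[2\pi(x+y)]$ for $x,y<1/2$. In $\cB_{2\pm}$ we keep $s_2/[2\pi(1-x+y)]$ for $1-x,y<1/2$. The four parts have orthogonal ranges. Thus $\cK^\epsilon$ is a direct sum of two copies of $s_1K[\epsilon,1/2]$ and two copies of $s_2K[\epsilon,1/2]$.

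Written as an integral over $\nu$, the difference $V=\cB-\cK$ has an integrand of trace norm $\lesssim\nu^{-1/2}\ee^{-\nu/2}$. So $V$ is of trace class and is continuous in $\phi$, and $\|\cB\|$ is bounded uniformly in $\phi$. By (a) and (b),
\eq{\Phi(\cB^\epsilon)-\Phi(\cK^\epsilon)\to\Delta(\cK;V).}
This also holds when $\phi$ varies along a convergent sequence, so the convergence is uniform in $\phi$. Together with (\ref{kac}), this proves that the limit (\ref{F}) exists, is uniform in $\phi$ and is continuous.

\subsection{From the lattice to the continuum}

We embed the block in $\ell^2(\mathbb Z)$ and separate right and left movers by the isometry $J:\ell^2(\mathbb Z)\to L^2(\mathbb R)\otimes\mathbb C^2$,
\eq{(J\psi)_\pm(x)=\int_{0<\pm q<\pi}\frac{\dd q}{2\pi}\,\hat\psi(q)\,\ee^{i(q\mp q_F)x},\qquad
\hat\psi(q)=\sum_n\psi_n\ee^{-iqn}.}
Under $J$, the shift by $L$ and the reflection $n\to N-n$ become the unitaries
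\eq{(\mathsf T\varphi)_\pm(x)=\ee^{\mp iq_FL}\varphi_\pm(x-L),\qquad
(R\varphi)_\pm(x)=\ee^{\mp iq_FN}\varphi_\mp(N-x).}

Consider $B_1$ at $\omega=v_F\nu>0$. Negative $\omega$ is treated in the same way, with the scalar factors conjugated and the labels $\pm$ exchanged. The sum over both signs is denoted by $\sum_\pm$.

For $\nu\le1$ one has $\lambda=\ee^{iq_F-\nu+O(\nu^2)}$ and $|\lambda|\le\ee^{-c_0\nu}$. By the Lipschitz assumption, $\gamma_j$ and $r_j$ differ from their Fermi-level values by $O(\nu\ln(2/\nu))$, and hence by $O(\nu^{1/4})$. For $\nu\ge1$ one has $|\lambda|\le\ee^{-c_0}$ and $|\lambda|\lesssim1/\nu$, and the $r_j$ are bounded. Define
\eq{\ell_\nu=J(\lambda^n)_{n\ge1},\qquad
\chi_\nu=\frac{v_F\langle\eta_1|(iv_F\nu-H_1)^{-1}}{1-\gamma_1\lambda}.}
Both have norm $\lesssim1/\nu$ for $\nu\ge1$. We claim that, after a $\nu$-independent isometric embedding of the environment,
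\eq{\|\ell_\nu-e_\nu|+\rangle\|\lesssim1,\qquad
\|\chi_\nu-s_1e_\nu|+\rangle\|\lesssim\nu^{-1/4}\qquad(\nu\le1).
\label{est}}

For the first bound, the Fourier transform of $(\lambda^n)_{n\ge1}$ is $1/(\ee^{iq}/\lambda-1)$. This equals $1/[\nu+i(q-q_F)]+O(1)$ for $q>0$ and is $O(1)$ for $q<0$. The leading term, extended to all real $q$, is the transform of $e_\nu^{0,\infty}$. The extension costs $O(1)$ in norm, and $\|e_\nu^{0,\infty}-e_\nu\|\le1$.

For the second bound, use the spectral representation of $H_1$ on the subspace generated by $\eta_1$; the operator $B_1$ vanishes on its complement. Multiplication by $\sqrt{n_1(E)}$ embeds the part near $E=0$ into $L^2(\mathbb R)$. The rest is kept as an orthogonal summand, on which $\chi_\nu$ is bounded. We have $|\sqrt{n_1(E)}-\sqrt{n_1(0)}|\lesssim|E|^{1/2}$. So, up to $O(\nu^{-1/4})$ in norm, $\chi_\nu$ is the function
\eq{\frac{v_F\sqrt{n_1(0)}}{(1-\gamma_1\lambda)|_{z=i0}}\;\frac1{iv_F\nu-E}}
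on the whole line. By (\ref{w}), its Fourier transform in $E/v_F$ is a constant phase times $s_1\ee^{-\nu|y|}$ on a half-line. Negative $\omega$ gives the opposite half-line. We label the half-lines by $\pm$ and absorb the two phases, which proves (\ref{est}).

Equation (\ref{B}) now reads
\eq{JB_1=\sum_\pm\int_0^\infty\frac{\dd\nu}{2\pi}\,a_\nu\otimes\chi_\nu,\qquad
a_\nu=\mathcal O\ell_\nu,\qquad
\mathcal O=\frac{(1+r_2\lambda^NR)(1-\lambda^L\mathsf T)}{1-r_1r_2\lambda^{2N}}.}
Its continuum counterpart is
\eq{X_1=s_1\sum_\pm\int_0^\infty\frac{\dd\nu}{2\pi}\,\tilde a_\nu\otimes e_\nu,\qquad
\tilde a_\nu=\frac{1+r_2(i0)\,\ee^{(iq_F-\nu)N}R}{1-w\ee^{-2\nu N}}\;e_\nu^{1,L}|+\rangle .}
From here on the label $\pm$ on $e_\nu$ is suppressed. We also define
\eq{U_1=\sum_\pm\int_0^\infty\frac{\dd\nu}{2\pi}\,\big[\ell_\nu\otimes\chi_\nu-s_1e_\nu\otimes e_\nu\big].}
By (\ref{est}), the integrand has trace norm $\lesssim\nu^{-3/4}$ for $\nu\le1$, and it is $\lesssim\nu^{-2}$ for $\nu\ge1$. Hence $U_1$ is of trace class. It depends neither on $L$ nor on the other environment.

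The remainder is
\eq{JB_1-X_1-U_1=\sum_\pm\int_0^\infty\frac{\dd\nu}{2\pi}\,
\big[(a_\nu-\ell_\nu)\otimes\chi_\nu-s_1(\tilde a_\nu-e_\nu)\otimes e_\nu\big].
\label{rem}}
To estimate it, let $\tilde{\mathcal O}$ be $\mathcal O$ with $\lambda$ replaced by $\ee^{iq_F-\nu}$ and $r_j$ by $r_j(i0)$. For $\nu\le1$,
\eq{|\lambda^N-\ee^{(iq_F-\nu)N}|\lesssim N\nu^2\ee^{-c_0\nu N},\qquad
|r_1r_2\lambda^{2N}-w\ee^{-2\nu N}|\lesssim\nu^{1/4}\ee^{-c_0\nu N}\lesssim N^{-1/4},}
where $c_0$ may be decreased from one bound to the next. Since $|1-w\tau|\ge|1-w|/2$ for $0\le\tau\le1$, both denominators are bounded below for large $N$. It follows that
\eq{\|\mathcal O-1\|+\|\tilde{\mathcal O}-1\|\lesssim\ee^{-c_0\nu N},\qquad
\|\mathcal O-\tilde{\mathcal O}\|\lesssim\nu^{1/4}\ee^{-c_0\nu N}.}

Furthermore, $e_\nu^{1,L}=e_\nu-\ee^{(iq_F-\nu)L}\mathsf Te_\nu^{0,\infty}$, so that $\tilde a_\nu=\tilde{\mathcal O}e_\nu+O(\ee^{-\nu L})$. Therefore
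\eq{(a_\nu-\ell_\nu)-(\tilde a_\nu-e_\nu)=(\mathcal O-\tilde{\mathcal O})\ell_\nu+(\tilde{\mathcal O}-1)(\ell_\nu-e_\nu)+O(\ee^{-\nu L}),}
which has norm $\lesssim\nu^{-1/4}\ee^{-c_0\nu N}$. With (\ref{est}), the integrand of (\ref{rem}) has trace norm $\lesssim\nu^{-3/4}\ee^{-c_0\nu N}$ for $\nu\le1$. For $\nu\ge1$ it is $\lesssim\nu^{-2}\ee^{-c_0N}$. Defining $X_2$ and $U_2$ by $1\leftrightarrow2$, we conclude that
\eq{\big\|JB-\big(X_1+U_1,\;R(X_2+U_2)\big)\big\|_1\lesssim N^{-1/4}.
\label{approx}}

Finally, multiply the right movers by $\ee^{-i\arg r_1}$, with any choice of the argument if $r_1=0$, and rescale $x$ and $y$ by $N$. Up to a constant phase in each of the four column blocks, $(X_1,RX_2)$ then becomes $\cB^{1/N}$. In particular, the norms $\|X_j\|$ are bounded in $N$.

\subsection{Separation of the two ends}

It remains to add $U_1$ and $U_2$, which we do one at a time. The difference $\tilde a_\nu-e_\nu$ is $\lesssim\ee^{-\nu L}$ pointwise and $\lesssim\nu^{-1/2}\ee^{-\nu L}$ in norm. Apply $X_1-s_1K[1,\infty]\otimes1_2$, or its adjoint, to a bounded function of compact support. The result has norm $\lesssim\int_0^\infty\nu^{-1/2}\ee^{-\nu L}\dd\nu$, which tends to zero. Since the operator norms are bounded, $X_1\to s_1K[1,\infty]\otimes1_2$ strongly, and so do the adjoints.

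On a fixed compact set, the vectors $R\tilde a_\nu$ belonging to the other end are $\lesssim\ee^{-\nu N/2}$ for large $N$. The same argument gives $(RX_2)^\dagger\to0$ strongly. Also $(RU_2)^\dagger\to0$ strongly, because $R\to0$ weakly and $U_2$ is compact.

By (a) and (b), adding $U_1$ therefore changes $\Phi$ by $k_1+o(1)$, whether or not $U_2$ is already present, where
\eq{k_j=\Delta\big(s_jK[1,\infty]\otimes1_2;\;U_j\big).
\label{kj}}
Multiplying from the left by $R=R^{-1}$ exchanges the ends and gives the same statement for $U_2$. For an open end, $U_j=0$ and hence $k_j=0$.

With (\ref{approx}) we obtain $\Phi(B)=\Phi(\cB^{1/N})+k_1+k_2+o(1)$. Since the limit (\ref{F}) is uniform in $\phi$, this proves (\ref{main}).

\section{Limits of the oscillating term}

\subsection{Weak reflection}

Regard $s$ and $w$ as independent. By additivity, the derivative of $\Delta(s\cA_0;s\cA_w-s\cA_0)$ in any direction of the $w$ plane is $s\re\tr[(\partial\cA_w)^\dagger Df(s\cA_w)]$. This is jointly continuous in $s$ and $w$, so it suffices to compute it at $s=1$, $w=0$.

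Substitute $X=t/(1-t)$, together with $Y=y/(1+y)$ for $y>0$ and $Y=1+1/|y|$ for $y<0$. This maps $\cA_0$ unitarily to $K[0,\infty]$, which is multiplication by $\sigma_p$ after a Mellin transformation. For $y,y'>0$, the operator $\cA_0^\dagger Df(\cA_0)$ therefore has the kernel
\eq{Q(y,y')=\frac{\Gamma\big(\ln[Y(y)/Y(y')]\big)}{\sqrt{y(1+y)\,y'(1+y')}},\qquad
\Gamma(x)=\int\frac{\dd p}{2\pi}\,\sigma_pf'(\sigma_p)\,\ee^{ipx}.}

On $y>0$, the term of (\ref{A}) linear in $w$ is $w\cA_0(t,y+1)$. The half-line $y<0$ gives the complex conjugate contribution. With $\tau=y(y+2)/(1+y)^2$, the linear term of $\Omega$ is
\eq{2\re w\int_0^\infty Q(y,y+1)\,\dd y=\re w\int_0^1\frac{\Gamma(\ln\tau)}{\sqrt{\tau(1-\tau)}}\,\dd\tau .}
This holds for every admissible $f$. For the entropy, $\sigma_pf'(\sigma_p)=2\pi p/\sinh2\pi p$, and so $\Gamma(x)=1/[8\cosh^2(x/4)]$. With $\tau=\sin^2\vartheta$ the last integral becomes
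\eq{\int_0^{\pi/2}\frac{\sin\vartheta}{(1+\sin\vartheta)^2}\,\dd\vartheta=\frac13 ,}
which proves (\ref{weak}).

For $\Delta S$, note that $\Omega(-w_0)=\Omega(-\bar w_0)$ and that $w_0-(-\bar w_0)=2\sin^2\delta_F$ is real. Integrating the derivative along this segment, at fixed $s$, gives the first formula in (\ref{dS}).

\subsection{Weak transmission}

Put $a=\ln(1/\rho)-i\phi=|a|\ee^{i\vartheta}$, so that $M_w(\nu)-1=1/(\ee^{\nu+a}-1)$ for $\nu>0$. Define the rank-one operator
\eq{\cR=1\otimes\int_0^\infty\frac{\dd\nu}{2\pi}\Big(\frac{v_\nu}{\nu+a}+\frac{v_{-\nu}}{\nu+\bar a}\Big),}
where $1$ is the constant function on $(0,1)$.

For $0<\nu\le1$ and $\rho$ close to one, $1/(\ee^{\nu+a}-1)-1/(\nu+a)$ is bounded uniformly in $\phi$. Moreover $\|u_{\pm\nu}-1\|\le\nu\le|\nu+a|$. The integrand of $\cA_w-\cA_0-\cR$ therefore has trace norm $\lesssim\nu^{-1/2}$ for $\nu\le1$, and it is $\lesssim\nu^{-3/2}$ for $\nu\ge1$. Thus $\|\cA_w-\cA_0-\cR\|_1=O(1)$.

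The norm of $\cR$ follows from a Mellin transformation:
\eq{\|\cR\|^2=\frac1{2\pi^2}\iint\frac{\dd\nu\,\dd\nu'}{(\nu+a)(\nu'+\bar a)(\nu+\nu')}
=\frac1{4|a|}\int\frac{\ee^{2p\vartheta}\,\dd p}{\cosh^3\pi p}
=\frac{1/4-\vartheta^2/\pi^2}{2\ln(1/\rho)} .}
Since $2\ln(1/\rho)=s^2+O(s^4)$, we have $s\|\cR\|=(1/4-\vartheta^2/\pi^2)^{1/2}+O(s^2)$.

Let $\cA_0'$ be obtained from $\cA_0$ by projecting out the range of $\cR$ on the left and that of $\cR^\dagger$ on the right. Then $\|\cA_0'-\cA_0\|_1\le1$, and $\cA_0'+\cR$ is an orthogonal sum. Additivity and the bound on $\Delta$ give
\eq{\Omega(w)=\Delta(s\cA_0';s\cR)+O(s)=f(s\|\cR\|)+O(s)=h\Big(\frac12+\frac\vartheta\pi\Big)+O(s).}
As $h(\zeta)=h(1-\zeta)$, this is (\ref{bw}).

For $w_0$ one has $|\phi|=s+O(s^3)$, so the argument of $h$ lies at a distance $s/2\pi+O(s^3)$ from $0$ or $1$. For $-w_0$ this distance is $O(s^2)$. This gives the second formula in (\ref{dS}).

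\end{document}
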